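\documentclass[prd,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Maxwell--Einstein theory and the Lorentz force as a controlled limit of superfluidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar Gross--Pitaevskii superfluid is studied on an arbitrary smooth, flowing and time-dependent background, with a small ratio $\eps$ of healing length to system size. Its excitations, vortices included, are proved to obey the minimally coupled Maxwell equations of the acoustic metric, up to an error controlled by their energy. The metric is shown to be unique. For finitely many vortices the relative error is of order $\eps|\ln\eps|$, and this order is attained. The correction is then determined, which yields the Lorentz force law in the curved analogue space-time. The law contains the weight of the vortex, including its finite part, and the forces due to other vortices, to sound and to the vortex's own field. It fixes the centres of vorticity to within a vanishing fraction of a healing length over any fixed number of sound crossing times.
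\end{abstract}

\maketitle

\section{Introduction}

Classical electrodynamics has two halves. Maxwell's equations give the field of a charge, and the Lorentz force gives the motion of a charge in a field. In Einstein's curved space-time the second half is delicate, since a point charge has an infinite self-energy and also feels its own field scattered back by the curvature \cite{DB}. A planar superfluid contains all of these ingredients, together with a microscopic equation against which they can be tested. Popov \cite{Popov} identified its vortices with charges and its phonons with photons (see also \cite{AF,Simula}). Unruh \cite{Unruh} found that sound in a moving fluid propagates on a curved metric \cite{BLV}.

G\'enetay Johansen \cite{GJ} combined the two pictures into a correspondence with Maxwell--Einstein theory, meaning Maxwell theory on a prescribed curved space-time. That correspondence assumes a static density and a diagonal metric, and it omits the quantum pressure. It also uses adjusted couplings and additional source terms, whose size is not estimated. Shinn and del Campo \cite{SdC} have since treated time-dependent densities by means of Maxwell equations in matter (see also \cite{Cataldo}), and Helbig \emph{et al.} \cite{HBR} use a nonlinear, nonrelativistic dual gauge theory. These reformulations do not bound the distance between a superfluid and a Maxwell field on a curved space-time.

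Rigorous results are available for backgrounds at rest. At uniform density they include the linear wave regime without vortices \cite{BDS}, the point vortex law \cite{CJ,LX} and its radiative correction \cite{dPJM}. For a static nonuniform density, Jerrard and Smets \cite{JS} proved the leading logarithmic term of the vortex drift, at which order the vortices do not interact. Interactions were included in Ref.~\cite{KMS} for density variations that vanish with the core size. The drift has also been derived formally, by matched asymptotics \cite{RP} and by effective field theory \cite{EKN}.

Here both halves of electrodynamics are derived from the Gross--Pitaevskii equation (GPE), with the quantum pressure and the vortex cores retained. The background may vary by order one in space and time, and it may be supersonic. The result is collected in the Proposition of Sec.~\ref{discussion}. Several tools are borrowed: the standard duality between a scalar and a Maxwell field in $2+1$ dimensions, the modulated energy \cite{Brenier,LZ}, the idea that a quadratic bound suffices for a weak acoustic limit \cite{BGL}, the strategy of propagating an excess energy \cite{CJ,LX}, and the static vortex estimates quoted in Sec.~\ref{cores}. The obstacle specific to a moving background is that its strain does work on the vortices, so the excess energy is not controlled by a conservation law. We overcome this by showing that the time-integrated stress in each core is isotropic.

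\section{Vortex electrodynamics}

Let $L$ be the system size, $n_0$ a reference density, $g_0$ the coupling constant and $c_0=(g_0n_0/m)^{1/2}$. In the units $L$, $n_0$ and $c_0$ the GPE is
\begin{equation}\label{GPE}
i\eps\,\partial_t\Psi=-\frac{\eps^2}{2}\nabla^2\Psi+(V+|\Psi|^2)\Psi,\qquad \eps=\frac{\hbar}{mc_0L}.
\end{equation}
We work on a flat torus $\mathbb{T}^2$ for $0\le t\le T$, with $T$ arbitrary but fixed. A \emph{background} is a smooth solution $\Psi_0=\sqrt n\,e^{iS/\eps}$, where $n>0$ and $v=\nabla S$ do not depend on $\eps$. Equivalently,
\begin{equation}\label{background}
\partial_tn+\nabla\cdot(nv)=0,\qquad
V=-\partial_tS-\frac{|v|^2}{2}-n+\frac{\eps^2\nabla^2\sqrt n}{2\sqrt n}.
\end{equation}
Thus any smooth pair $(n,S)$ with $n>0$ that obeys the continuity equation is a background for a suitable potential.

We write $D=\partial_t+v\cdot\nabla$, $\Lambda=|\ln\eps|$, $a^\perp=(-a_2,a_1)$, $\curl a=\partial_1a_2-\partial_2a_1$ and $A:B=A_{kl}B_{kl}$. The norm $\|\cdot\|_{-k}$ is that of the Sobolev space $H^{-k}(\mathbb{T}^2)$. Constants $C$ may depend on the background and on $T$, but never on $\eps$.

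Let $\Psi=\Psi_0u$ be any other smooth solution with the same potential. Then
\begin{equation}\label{ueq}
i\eps Du=G,\qquad G=-\frac{\eps^2}{2n}\nabla\cdot(n\nabla u)+\sigma u,
\end{equation}
where we have introduced the first of the two variables
\begin{equation}
\sigma=n(|u|^2-1),\qquad w=\eps\im(\bar u\nabla u).
\end{equation}
Both are smooth across vortex cores. The particle density and current of $\Psi$ exceed those of $\Psi_0$ by
\begin{equation}
j^\mu=(\sigma,\mathbf j),\qquad \mathbf j=\sigma v+nw .
\end{equation}
The electric and magnetic fields are defined as $\mathbf E=-\mathbf j^\perp$ and $B=-\sigma$. For a uniform fluid at rest these are, to first order, the fields of Ref.~\cite{Simula}. All laws in this section are exact.

\subsection{Gauss-like law}

The electric field in the frame of the fluid is $\mathbf E-Bv^\perp=-nw^\perp$. Hence
\begin{equation}\label{gauss}
\nabla\cdot\frac{\mathbf E-Bv^\perp}{n}=\omega,\qquad \omega:=\curl w=2\eps\det\nabla u,
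\end{equation}
where $u$ is regarded as a map into $\mathbb R^2$. A vortex of winding number $q$ carries the charge $2\pi\eps q$.

\subsection{Amp\`ere-like law}

Since $\nabla v$ is symmetric, the Lie derivative of a one-form along the flow is
\begin{equation}\label{lie}
\cL w=Dw+(w\cdot\nabla)v=\partial_tw+\nabla(v\cdot w)+(\curl w)\,v^\perp .
\end{equation}
It satisfies $\cL\nabla u=\nabla Du$, so Eq.~\eqref{ueq} gives $\cL w=2\re(\bar G\nabla u)-\nabla\re(\bar uG)$. With $K=\eps^2n\re(\nabla\bar u\otimes\nabla u)$ one has
\begin{align*}
2\re(\bar G\nabla u)&=-\frac1n\nabla\cdot K+\frac{\eps^2}{2}\nabla|\nabla u|^2+\sigma\nabla|u|^2,\\
\re(\bar uG)&=-\Phi+\frac{\eps^2}{2}|\nabla u|^2+\sigma|u|^2,\qquad
\Phi:=\frac{\eps^2}{4n}\nabla\cdot\Big(n\nabla\frac{\sigma}{n}\Big).
\end{align*}
Using $|u|^2=1+\sigma/n$, we find
\begin{equation}\label{ampere}
\cL w+\nabla\sigma=f,\qquad f=-\frac1n\nabla\cdot\Pi+\nabla\Phi,\qquad \Pi=K+\frac{\sigma^2}{2}I .
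\end{equation}
The stress $\Pi$ is a nonnegative symmetric matrix. The curl of Eq.~\eqref{ampere} expresses charge conservation,
\begin{equation}\label{charge}
\partial_t\omega+\nabla\cdot(\omega v)=\curl f .
\end{equation}

\subsection{Faraday-like law and Poynting-like law}

Faraday's law $\partial_tB+\curl\mathbf E=0$ is the difference of the continuity equations for $\Psi$ and $\Psi_0$,
\begin{equation}\label{faraday}
\partial_t\sigma+\nabla\cdot(\sigma v+nw)=0 .
\end{equation}
The energy of the excitation is
\begin{equation}
\cH=\frac12\int\tr\Pi=\int\Big(\frac{\eps^2}{2}n|\nabla u|^2+\frac{\sigma^2}{2}\Big).
\end{equation}
Its variation with respect to $u$ is $2\re\int n\bar G\,\delta u$, which vanishes for $\delta u=-iG/\eps$. We may therefore compute $d\cH/dt$ as if $Du=0$. In that case $D\nabla u=-(\nabla v)\nabla u$, while $n$ and $\sigma$ are transported as densities. This gives
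\begin{equation}\label{poynting}
\frac{d\cH}{dt}=-\int\Pi:\nabla v,\qquad\text{and hence}\qquad \cH(t)\le C\cH(0).
\end{equation}

\section{A Maxwell--Einstein formulation}

The local speed of sound is $\sqrt n$, and the $(2+1)$-dimensional acoustic metric \cite{BLV} is
\begin{equation}\label{metric}
ds^2=-n^2dt^2+n\,|dx-v\,dt|^2 .
\end{equation}
With $U^\mu=(1,v)$ it satisfies $\sqrt{-g}=n^2$ and $\sqrt{-g}\,g^{\mu\nu}=-U^\mu U^\nu+n\,\mathrm{diag}(0,1,1)^{\mu\nu}$. Let $[\mu\nu\lambda]$ be the permutation symbol. The field strength with components $\mathbf E$ and $B$ is
\begin{equation}\label{F}
F_{\mu\nu}=-[\mu\nu\lambda]\,j^\lambda .
\end{equation}
It is related to $(\sigma,w)$ by a smooth invertible matrix, and we set $\|F\|_{-k}=\|(\sigma,w)\|_{-k}$.

\subsection{Arbitrary excitations}

\subsubsection{Maxwell--Einstein equations}

The Bianchi identity for $F$ is Eq.~\eqref{faraday}. For the remaining equations, put $H_\mu=(-\sigma-v\cdot w,\,w)$. Then $j^\mu=\sqrt{-g}\,g^{\mu\nu}H_\nu$. The identity $g^{\mu\alpha}g^{\nu\beta}g^{\kappa\lambda}[\alpha\beta\lambda]=[\mu\nu\kappa]/\det g$ now gives
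\begin{equation}\label{dual}
\sqrt{-g}\,F^{\mu\nu}=[\mu\nu\kappa]H_\kappa .
\end{equation}
Taking the divergence and using Eqs.~\eqref{gauss}--\eqref{ampere}, we obtain
\begin{equation}\label{exact}
\sqrt{-g}\,\nabla_\nu F^{\mu\nu}=\omega U^\mu+(0,f^\perp)^\mu,
\end{equation}
where $\nabla_\nu$ is the Levi-Civita connection. The Maxwell system with charges at rest in the fluid,
\begin{equation}\label{maxwell}
\partial_{[\lambda}F_{\mu\nu]}=0,\qquad\nabla_\nu F^{\mu\nu}=J^\mu,\qquad J^\mu=J^0U^\mu,
\end{equation}
is therefore equivalent to the linear system \eqref{ampere}, \eqref{faraday} with $f=0$. This system becomes symmetric hyperbolic when Eq.~\eqref{ampere} is multiplied by $n$. It is thus well posed in every $H^k$, $k\in\mathbb R$, in both directions of time \cite{Taylor}.

\subsubsection{Uniqueness of the metric}\label{unique}

Suppose that a smooth Lorentzian metric $\tilde g$ assigns the same current density $\sqrt{-g}\,J^\mu$ as $g$ to every smooth solution of Eq.~\eqref{maxwell}. Define the symmetric matrix
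\[
\Delta_{\kappa\lambda}=\tilde g_{\kappa\lambda}/\sqrt{-\tilde g}-g_{\kappa\lambda}/\sqrt{-g}.
\]
By Eq.~\eqref{dual} and its analogue for $\tilde g$, the form $\Delta_{\kappa\lambda}j^\lambda dx^\kappa$ is closed.

At any event we may prescribe $j^\lambda=0$ with arbitrary spatial derivatives. Closedness gives $\Delta_{2\lambda}\partial_1j^\lambda=\Delta_{1\lambda}\partial_2j^\lambda$ there, so $\Delta_{1\lambda}=\Delta_{2\lambda}=0$ everywhere. The form reduces to $\Delta_{00}\,\sigma\,dt$, and the same choice of data gives $\Delta_{00}=0$. In three dimensions $\det(g_{\kappa\lambda}/\sqrt{-g})=-1/\sqrt{-g}$. Hence $\tilde g=g$, conformal factor included.

\subsubsection{Accuracy of the Maxwell description}

Let $(\hat\sigma,\hat w)$ be the difference of two solutions of the linear system whose forces differ by $\hat f$. Let $(\alpha,Y)$ be a smooth solution of the adjoint system
\[
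D\alpha+\nabla\cdot Y=0,\qquad DY+Y\,\nabla\cdot v-(Y\cdot\nabla)v+n\nabla\alpha=0 .
\]
Integration by parts gives
\begin{equation}\label{duality}
\Big[\int(\hat\sigma\alpha+\hat w\cdot Y)\Big]_0^t=\int_0^t\langle\hat f,Y\rangle\,dt' .
\end{equation}
The adjoint system is also symmetrizable. Data of unit $H^k$ norm at time $t$ thus give a solution that is bounded in $H^k$, with time derivative bounded in $H^{k-1}$.

For the superfluid force,
\begin{equation}\label{fY}
\langle f,Y\rangle=\int\Pi:\nabla\frac Yn-\int\Phi\,\nabla\cdot Y .
\end{equation}
Since $H^2\subset L^\infty$, the first term is at most $C\cH\|Y\|_{H^3}$. After two integrations by parts, the second is at most $C\eps^2\|\sigma\|_{L^2}\|Y\|_{H^3}$. By Eq.~\eqref{poynting}, every solution $F^{\rm M}\in C([0,T];H^{-3})$ of Eq.~\eqref{maxwell} therefore satisfies
\begin{equation}\label{first}
\sup_{t\le T}\|F-F^{\rm M}\|_{-3}\le C\Big(\|F(0)-F^{\rm M}(0)\|_{-3}+\cH(0)+\eps^2\cH(0)^{1/2}\Big).
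\end{equation}
Nothing has been assumed about the number, winding or separation of the vortices. They may also be created or annihilated.

\subsection{Point charges}

We now determine the error in Eq.~\eqref{first} for finitely many vortices. Fix signs $q_i=\pm1$ with $\sum_iq_i=0$, and distinct flow lines $\dot a_i=v(a_i,t)$. Such lines never meet. Set
\[
Q_i=2\pi\eps q_i,\qquad n_i=n(a_i,t),\qquad \ell_i=\nabla\ln n(a_i,t),\qquad \eps_i=\eps/\sqrt{2n_i}.
\]
Near $a_i$ we use $y=x-a_i(t)$, with polar coordinates $(r,\vartheta)$ and unit vectors $\hat r,\hat\vartheta$. The complement of the discs $B(a_i,\varrho)$ is denoted by $O_\varrho$. Constants may now also depend on the Maxwell field and the family of initial states chosen below. All $o(\cdot)$ terms are uniform in $t$.

\subsubsection{The field of a point charge}\label{regular}

Consider a field $H=d\theta$, where $e^{i\theta}$ is single valued and $C^2$ away from the world lines. Put $s=-D\theta$ and $W=\nabla\theta$. We call the field \emph{regular} if
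\begin{equation}\label{wave}
\partial_ts+\nabla\cdot(sv+nW)=0
\end{equation}
away from the world lines, and if near each of them
\begin{equation}\label{split}
\theta=q_i\vartheta+\frac{q_i}{2}(\ell_i^\perp\cdot y)\ln r+\theta_i^{\rm reg}.
\end{equation}
Here $\theta_i^{\rm reg}$ is required to be $C^{1,1/2}$ in $(x,t)$, with second derivatives $O(1/r)$. The regular part of the field at the charge is
\begin{equation}\label{Wi}
W_i(t)=\nabla\theta_i^{\rm reg}(a_i(t),t).
\end{equation}
It follows that $s=O(1)$, $\nabla s=O(1/r)$, $\nabla W=O(1/r^2)$ and
\begin{equation}\label{Wexp}
W=\frac{q_i\hat\vartheta}{r}+\frac{q_i}{2}\big[\ell_i^\perp\ln r+(\ell_i^\perp\cdot\hat r)\hat r\big]+W_i+O(r^{1/2}).
\end{equation}
The flux in Eq.~\eqref{wave} through a small comoving circle tends to zero, so that equation holds across the world lines. Only the term $q_i\vartheta$ contributes to $dH$. Hence $(\sigma,w)=\eps(s,W)$ solves Eq.~\eqref{maxwell} with $\sqrt{-g}\,J^\mu=\sum_iQ_iU^\mu\delta_{a_i}$.

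Regular fields exist for every choice of the $a_i$ and $q_i$, by a Hadamard-type construction. Since $\sum_i q_i=0$, there is a phase equal to $q_i\vartheta$ near each world line and smooth elsewhere. In the coordinates $(y,t)$, the operator $D=\partial_t+[v-v(a_i)]\cdot\nabla_y$ does not lower powers of $r$. The wave operator in Eq.~\eqref{wave} is thus $n_i\nabla^2$ plus terms that lower the power of $r$ by at most one. Moreover,
\[
\nabla^2\big(r^ke^{im\vartheta}\ln^lr\big)=r^{k-2}e^{im\vartheta}\big[(k^2-m^2)\ln^lr+2kl\ln^{l-1}r+l(l-1)\ln^{l-2}r\big].
\]
For $k\ge1$, the Laplacian therefore maps finite sums of such terms of degree $k$ onto those of degree $k-2$. After Taylor expanding $n$ and $v$, we can cancel the residual order by order with cut-off corrections of degree $k=1,\dots,N$.

The first correction solves $\nabla^2\theta_1=-q_i\ell_i\cdot\hat\vartheta/r$ and is the logarithmic term in Eq.~\eqref{split}. The final residual is $C^{N-2}$. For large $N$ it is removed by a $C^2$ solution of the inhomogeneous wave equation. The smooth Cauchy data of this solution are arbitrary, and they describe incident sound.

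\subsubsection{On vortex cores}\label{cores}

Three known static results are needed. Let
\[
\mathcal G_h(u;\Omega)=\int_\Omega\Big(\frac{|\nabla u|^2}{2}+\frac{(1-|u|^2)^2}{4h^2}\Big).
\]
Let $\|\mu\|_\Omega$ be the supremum of $\langle\mu,\varphi\rangle$ over Lipschitz functions $\varphi$ that vanish on $\partial\Omega$ and obey $|\varphi|,|\nabla\varphi|\le1$.

(a) The radial vortex $p(r)e^{i\vartheta}$ solving $\nabla^2u+(1-|u|^2)u=0$ has $0\le p\le\min(1,Cr)$. At infinity, $1-p=O(r^{-2})$ and $p'=O(r^{-3})$. Its energy is $\mathcal G_1(pe^{i\vartheta};B_R)=\pi\ln R+\gamma+o(1)$ as $R\to\infty$, where $\gamma$ is the Bethuel--Brezis--H\'elein constant \cite{BBH,HH,Mironescu}.

(b) If $q=\pm1$ and $\|\det\nabla u_h-\pi q\delta_0\|_{B_1}\to0$ as $h\to0$, then $\mathcal G_h(u_h;B_1)\ge\pi|\ln h|+\gamma-o(1)$ \cite{JSp,AP}.

(c) Let $\Omega$ be a union of disjoint discs of fixed radius centred at the $a_i$. Suppose that
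\[
\eps^{-2}\cH\le\pi\Lambda\sum_in_i+C,\qquad \Big\|\det\nabla u-\pi\sum_iq_i\delta_{a_i}\Big\|_\Omega=o(1/\Lambda).
\]
Then for small $\eps$ there are points $\xi_i=a_i+o(1)$ such that $\|\det\nabla u-\pi\sum_iq_i\delta_{\xi_i}\|_\Omega\le\eps\Lambda^{C'}$. The constant $C'$ depends only on $C$, the number and radius of the discs, $\min n$ and $\|\nabla n\|_\infty$. This is a special case of Proposition~2 of Ref.~\cite{JS}, with weight $\eta^2=n$ and parameter $\eps/\sqrt2$.

\subsubsection{Renormalized stress}

Fix a regular field. Its stress, and the energy of a core of radius $\varrho$, are in units of $\eps^2$
\[
\Pi_0=nW\otimes W+\frac{s^2}{2}I,\qquad e_i(\varrho)=n_i\Big(\pi\ln\frac{\varrho}{\eps_i}+\gamma\Big).
\]
For a Lipschitz matrix field $Z$, define
\begin{equation}\label{ren}
\langle\Pi_*,Z\rangle=\lim_{\varrho\to0}\Big[\int_{O_\varrho}\Pi_0:Z+\sum_ie_i(\varrho)\tr Z(a_i)\Big],\qquad
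\cH_*=\frac{\eps^2}{2}\langle\Pi_*,I\rangle .
\end{equation}
By Eq.~\eqref{Wexp},
\begin{equation}\label{Pi0}
\Pi_0=n_i\,\hat\vartheta\otimes\hat\vartheta/r^2+O(|\ln r|/r).
\end{equation}
The bracket in Eq.~\eqref{ren} thus converges, with an error $O(\varrho|\ln\varrho|)$ independent of $\eps$. In particular $\cH_*=\pi\eps^2\Lambda\sum_in_i+O(\eps^2)$.

Away from the world lines, the density $\mathcal E=\frac12\tr\Pi_0$ obeys $\partial_t\mathcal E+\nabla\cdot(\mathcal Ev+nsW)=-\Pi_0:\nabla v$. Hence, as $\varrho\to0$,
\begin{align*}
\frac{d}{dt}\int_{O_\varrho}\mathcal E+\int_{O_\varrho}\Pi_0:\nabla v
&=\sum_i\oint_{r=\varrho}\big[\mathcal E\,(v-v(a_i))+nsW\big]\cdot\hat r\\
&\longrightarrow\frac\pi2\sum_in_i\,\nabla\cdot v(a_i).
\end{align*}
On the other hand, $\dot n_i=-n_i\nabla\cdot v(a_i)$ gives $\dot e_i=-(e_i+\pi n_i/2)\,\nabla\cdot v(a_i)$. The terms with $\pi/2$ cancel, leaving the counterpart of Eq.~\eqref{poynting},
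\begin{equation}\label{poynting2}
\cH_*(t)-\cH_*(0)=-\eps^2\int_0^t\langle\Pi_*,\nabla v\rangle\,dt' .
\end{equation}

\subsubsection{Initial states}\label{initial}

A family of GPE solutions is called \emph{prepared} for the regular field if, at $t=0$,
\begin{equation}\label{prepared}
\|\sigma-\eps s\|_{-3}\le C\eps^2\Lambda,\qquad
\Big\|w-\eps\Big(1+\frac{\eps s}{n}\Big)W\Big\|_{-3}=o(\eps^2),\qquad
\cH\le\cH_*+o(\eps^2).
\end{equation}
The factor $1+\eps s/n$ appears because $w$ is $|u|^2$ times the velocity perturbation.

Every regular field admits such a family. Take
\[
u(0)=(1+\eps s/n)^{1/2}\,P\,e^{i\theta},\qquad P=\prod_ip(|x-a_i|/\eps_i),
\]
where $|x-a_i|$ is the distance on the torus. By (a), $0\le1-P^2\le C\sum_i\eps^2/(\eps^2+|x-a_i|^2)$. Hence $\sigma-\eps s=-(n+\eps s)(1-P^2)$ is $O(\eps^2\Lambda)$ in $L^1$.

The error in $w$ is $-\eps(1+\eps s/n)(1-P^2)W$. Its leading part near $a_i$ is odd in $y$, so its pairing with a $C^1$ field is $O(\eps^3\Lambda^2)$.

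For the energy, split the integral at $r=\eps^{1/2}$. By (a) and Eq.~\eqref{Wexp}, each disc contributes $\eps^2[e_i(\eps^{1/2})+o(1)]$. Outside the discs $|u|^2=1+O(\eps)$, while $\nabla|u|$ and $\sigma/\eps-s$ tend to zero in $L^2$. Thus $\cH=\cH_*+o(\eps^2)$. Finally, at fixed $\eps$ the quantities in Eq.~\eqref{prepared} are continuous in $u\in H^1$, so the data can be smoothed. Smooth data for the defocusing planar GPE give smooth solutions on $[0,T]$ \cite{BG}.

\subsubsection{Convergence of the stress}

We show that every prepared family satisfies
\begin{equation}\label{stress}
\cH=\cH_*+o(\eps^2),\qquad\int_0^t\langle\Pi-\eps^2\Pi_*,Z\rangle\,dt'=o(\eps^2),
\end{equation}
uniformly over matrix fields with $|Z|+|\nabla Z|+|\partial_tZ|\le C$. Only the symmetric part of $Z$ contributes, so we take $Z$ symmetric. Put
\[
\Xi=\eps^{-2}(\cH-\cH_*),\qquad r_\eps=\eps^{1/40},\qquad B_i=B(a_i,r_\eps),\qquad O=O_{r_\eps}.
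\]

\emph{Step 1: weak convergence.} Equations \eqref{poynting} and \eqref{prepared} give $\cH\le C\eps^2\Lambda$. By Eq.~\eqref{first}, the difference $z=(\sigma/\eps-s,\,w/\eps-W)$ obeys $\|z\|_{-3}\le C\eps\Lambda$. Also $\|z\|_{L^{4/3}}\le C\Lambda^{1/2}$, because $\|w\|_{L^{4/3}}\le\eps\|u\|_{L^4}\|\nabla u\|_{L^2}$.

Let $\zeta$ be a field whose supremum and total variation are at most $A$. Its mollification $\zeta'$ at scale $\eps^{1/4}$ satisfies $\|\zeta'\|_{H^3}\le CA\eps^{-3/4}$ and $\|\zeta-\zeta'\|_{L^4}\le CA\eps^{1/16}$. Therefore
\begin{equation}\label{weak}
\Big|\int z\cdot\zeta\Big|\le CA\Lambda\eps^{1/16}.
\end{equation}
Likewise, the measure $\mu=\det\nabla u-\pi\sum_iq_i\delta_{a_i}=\frac12\curl(w/\eps-W)$ has mass at most $C\Lambda$. Mollifying Lipschitz test functions at the same scale gives the second of the bounds
\begin{equation}\label{coarse}
\|\mu\|_{-4}\le C\eps\Lambda,\qquad\|\mu\|_\Omega\le C\Lambda\eps^{1/4}.
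\end{equation}

\emph{Step 2: outside the cores.} On $O$ put $d=\nabla u-iWu$. Expanding the squares gives $\eps^{-2}\Pi=\Pi_0+R+\mathcal N$, where
\begin{align*}
R&=n\re(\bar d\otimes d)+\tfrac12(\sigma/\eps-s)^2I\ \ge0,\\
\mathcal N&=nW\otimes(w/\eps-W)+n(w/\eps-W)\otimes W+s(\sigma/\eps-s)I-\sigma W\otimes W .
\end{align*}
Let $\tilde Z$ be any matrix field with $|\tilde Z|+r_\eps|\nabla\tilde Z|\le C$. The first three terms of $\int_O\mathcal N:\tilde Z$ have the form \eqref{weak} with $A\le Cr_\eps^{-2}=C\eps^{-1/20}$. The last is at most $C\eps\Lambda^{1/2}r_\eps^{-2}$. Thus
\begin{equation}\label{cross}
\int_O\mathcal N:\tilde Z=o(1).
\end{equation}

\emph{Step 3: the excess energy.} Define $\Xi_i=\frac12\eps^{-2}\int_{B_i}\tr\Pi-e_i(r_\eps)$. Replacing $n$ by $n_i$ in the energy density gives
\[
\tfrac12\eps^{-2}\int_{B_i}\tr\Pi=n_i\mathcal G_{\eps_i}(u;B_i)+O(r_\eps\Lambda).
\]
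Rescale $B_i$ to the unit disc. Since $\|\mu\|_\Omega/r_\eps\to0$, result (b) applies with $h=\eps_i/r_\eps$ along any sequence of times. It yields $\Xi_i\ge-o(1)$. Equations \eqref{ren} and \eqref{cross}, with $\tilde Z=I$, give $\Xi=\sum_i\Xi_i+\frac12\int_O\tr R+o(1)$. Consequently
\begin{equation}\label{coercive}
\sum_i|\Xi_i|+\frac12\int_O\tr R\le\Xi+o(1).
\end{equation}
In particular $\Xi(0)=o(1)$. Let $[0,t_*]\subset[0,T]$ be the largest initial interval on which $\Xi\le1$.

\emph{Step 4: isotropy of the cores.} For $t\le t_*$, result (c) applies. Test both its conclusion and the first bound in Eq.~\eqref{coarse} with a fixed smooth cutoff of $x-a_i$. This gives $|\xi_i-a_i|\le C\eps(\Lambda^{C'}+\Lambda)$, and hence
\begin{equation}\label{fine}
\|\mu\|_\Omega\le\eps\Lambda^{C}.
\end{equation}
Let $Z_i^\circ(t)$ be the traceless part of $Z(a_i,t)$. Choose a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Near each $a_i$ set
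\[
\varphi=\tfrac12n_i\,(y^\perp\cdot Z_i^\circ y)\,\chi(r/r_\eps),
\]
and put $\varphi=0$ elsewhere. Then $X=\nabla^\perp\varphi$ equals $n_iZ_i^\circ y$ on $B_i$.

Both $\varphi$ and $D\varphi$ vanish at the $a_i$. Both have $W^{1,\infty}$ norm $O(r_\eps)$; for $D\varphi$ this uses $|v-v(a_i)|\le Cr$. By Eq.~\eqref{fine}, their integrals against $\omega$ are $O(\eps^2\Lambda^Cr_\eps)$. Testing Eq.~\eqref{charge} with $\varphi$ therefore gives the virial identity
\begin{equation}\label{virial}
\int_0^t\!\!\int\Pi:\nabla\frac Xn=\int_0^t\!\!\int\omega\,D\varphi-\Big[\int\omega\varphi\Big]_0^t=o(\eps^2).
\end{equation}

\emph{Step 5: conclusion.} By Eq.~\eqref{virial}, we may replace $Z$ by $\tilde Z=Z-\nabla(X/n)$ in $\int_0^t\!\int\Pi:Z$. This field meets the condition of Step 2, and on $B_i$ it equals $\frac12\tr Z(a_i)\,I+O(r_\eps)$. Hence
\[
\eps^{-2}\int\Pi:\tilde Z=\sum_i\big[e_i(r_\eps)+\Xi_i\big]\tr Z(a_i)+\int_O(\Pi_0+R):\tilde Z+o(1).
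\]
The angular dependence of $\hat\vartheta\otimes\hat\vartheta:\nabla X$ is a combination of $e^{\pm2i\vartheta}$. Equation \eqref{Pi0} thus gives $\int_O\Pi_0:\nabla(X/n)=o(1)$. Using Eqs.~\eqref{ren} and \eqref{coercive}, we arrive at
\begin{equation}\label{gronwall}
\Big|\int_0^t\langle\eps^{-2}\Pi-\Pi_*,Z\rangle\,dt'\Big|\le C\int_0^t|\Xi|\,dt'+o(1),\qquad t\le t_* .
\end{equation}
For $Z=\nabla v$ the left side is $|\Xi(t)-\Xi(0)|$, by Eqs.~\eqref{poynting} and \eqref{poynting2}. Gr\"onwall's inequality gives $\Xi=o(1)$ on $[0,t_*]$. By continuity, $t_*=T$ for small $\eps$. Equation \eqref{gronwall} now proves Eq.~\eqref{stress}.

\subsubsection{The corrected field}\label{corrected}

Let $F'$ solve the linear system \eqref{ampere}, \eqref{faraday} with $F'(0)=F(0)$ and with $f$ replaced by
\begin{equation}\label{fstar}
f_*=-\frac{\eps^2}{n}\nabla\cdot\Pi_* .
\end{equation}
Apply Eq.~\eqref{duality} to $F-F'$, with adjoint data of unit $H^4$ norm. Then $Z=\nabla(Y/n)$ is bounded and Lipschitz in $(x,t)$, so Eq.~\eqref{stress} applies. The term with $\Phi$ in Eq.~\eqref{fY} is $O(\eps^3\Lambda^{1/2})$. Therefore
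\begin{equation}\label{second}
\sup_{t\le T}\|F-F'\|_{-4}=o(\eps^2).
\end{equation}

This also shows that Eq.~\eqref{first} is sharp. Take $F^{\rm M}(0)=F(0)$ and note that $\Pi_*=\pi\Lambda\sum_in_i\delta_{a_i}I+O(1)$. Then $(F-F^{\rm M})/(\eps^2\Lambda)$ converges in $C([0,T];H^{-4})$ to the solution with zero data and force $-(\pi/n)\sum_in_i\nabla\delta_{a_i}$. This solution is nonzero whenever vortices are present.

\subsubsection{Lorentz--Einstein law}

It remains to find the charge density of $F'$. Away from the world lines, $\cL W=-\nabla s$ and $D(s/n)=-n^{-1}\nabla\cdot(nW)$. Since $W$ is curl free there,
\[
\frac1n\nabla\cdot\Pi_0=\frac12\nabla|W|^2-\cL\frac{sW}{n}.
\]
Let $Y=\nabla^\perp\varphi$, where $\varphi$ is now any smooth function with compact support in time. Integration by parts gives
\[
\int_{O_\varrho}\Pi_0:\nabla\frac Yn=\int_{O_\varrho}Y\cdot\cL\frac{sW}{n}
+\sum_i\oint_{r=\varrho}\Big[\frac{|W|^2}{2}\,\hat r\cdot Y-(\hat r\cdot W)(W\cdot Y)\Big]+O(\varrho).
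\]
Integrated over time, the first term on the right converges to the pairing of $Y$ with the distribution $\cL(sW/n)$. Indeed, $sW=O(1/r)$ and $v-v(a_i)=O(r)$, so the boundary terms on the comoving circles are $O(\varrho)$.

In the contour integral write $W=q_i\hat\vartheta/r+W'$. The terms quadratic in $\hat\vartheta/r$ integrate to zero because $\nabla\cdot Y=0$. Those quadratic in $W'$ are $O(\varrho\ln^2\varrho)$. By Eq.~\eqref{Wexp}, the cross terms give
\[
\frac{q_i}{\varrho}\oint Y^\perp\cdot W'=\Big[\pi\Big(\ln\varrho+\frac12\Big)\ell_i-2\pi q_iW_i^\perp\Big]\cdot Y(a_i)+O(\varrho^{1/2}).
\]
The core term in Eq.~\eqref{ren} contributes $-[\pi\ln(\varrho/\eps_i)+\gamma]\,\ell_i\cdot Y(a_i)$, and the logarithms of $\varrho$ cancel. Define
\begin{equation}\label{mass}
M_i=\pi\eps^2\Big(\ln\frac{\sqrt{2n_i}}{\eps}+\frac\gamma\pi-\frac12\Big),\qquad
c_i=\eps W_i-\frac{M_i}{Q_i}\ell_i^\perp .
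\end{equation}
After multiplication by $\eps^2$, the local terms add up to $-Q_ic_i^\perp\cdot Y(a_i)=-Q_ic_i\cdot\nabla\varphi(a_i)$. Since $\langle\curl f_*,\varphi\rangle=-\langle f_*,Y\rangle$, we have shown that
\[
\curl f_*=\eps^2\curl\cL\frac{sW}{n}-\nabla\cdot\sum_iQ_ic_i\delta_{a_i}.
\]
Let $\omega'$ be the charge density of $F'$. By Eqs.~\eqref{lie} and \eqref{charge}, $\tilde\omega=\omega'-\eps^2\curl(sW/n)$ solves
\begin{equation}\label{transport}
\partial_t\tilde\omega+\nabla\cdot(\tilde\omega v)=-\nabla\cdot\sum_iQ_ic_i\delta_{a_i}.
\end{equation}

Now define the trajectories
\begin{equation}\label{lorentz}
\dot b_i=v(b_i,t)+\eps W_i-\frac{M_i}{Q_i}\ell_i^\perp,\qquad b_i(0)=a_i(0).
\end{equation}
They satisfy $|b_i-a_i|\le C\eps\Lambda$. Hence $\sum_iQ_i\delta_{b_i}$ solves Eq.~\eqref{transport} up to an error $O(\eps^3\Lambda^2)$ in $H^{-5}$. By Eq.~\eqref{prepared}, it agrees with $\tilde\omega$ at $t=0$ up to $o(\eps^2)$. Transport by a smooth flow is bounded on $H^{-5}$, so Eq.~\eqref{second} yields
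\begin{equation}\label{vorticity}
\sup_{t\le T}\Big\|\omega-\sum_iQ_i\delta_{b_i}-\eps^2\curl\frac{sW}{n}\Big\|_{-5}=o(\eps^2).
\end{equation}
Test this with $x-a_i$, cut off smoothly at any small fixed radius $\varrho$. Since $sW=O(1/r)$, the centre of vorticity is $b_i+o(\eps)+O(\eps\varrho)$.

To recognize Eq.~\eqref{lorentz} as a force balance, rewrite it as
\begin{equation}\label{balance}
M_i\ell_i=Q_i(\dot b_i-v)^\perp-Q_i\,\eps W_i^\perp .
\end{equation}
The lapse of the metric \eqref{metric} is $n$, so $\ell_i=\nabla\ln n$ is the covariant acceleration of an observer carried by the fluid. The left side is thus the force needed to support a mass $M_i$ against analogue gravity. The right side is the Lorentz force per unit proper time $n\,dt$. Its first term is due to the background field $-[\mu\nu\lambda]\,nU^\lambda$, and is the Magnus force. Its second term is due to the regular part of $F$.

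\section{Discussion}\label{discussion}

The excitations of a planar condensate have been compared with Maxwell fields on the acoustic space-time of a general background. Equations \eqref{first}, \eqref{second} and \eqref{vorticity}, together with Secs.~\ref{unique}, \ref{regular}, \ref{initial} and \ref{corrected}, prove the following.

\medskip
\noindent\textbf{Proposition} (Maxwell--Lorentz--superfluidity correspondence)

\noindent\textit{Let $n>0$ and $v$ be any smooth background \eqref{background} on $\mathbb T^2\times[0,T]$, and let $g$ be the metric \eqref{metric}.}

\textit{(i) The field $F$ of every smooth solution of the GPE satisfies}
\[
\sup_{t\le T}\|F-F^{\rm M}\|_{-3}\le C\big(\cH(0)+\eps^2\cH(0)^{1/2}\big),
\]
\textit{where $F^{\rm M}$ solves the minimally coupled Maxwell system \eqref{maxwell} with the same initial data. No other metric assigns the same current density to all smooth solutions of that system.}

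\textit{(ii) For any neutral, nonempty, finite set of unit charges at distinct points, regular Maxwell fields exist, and each admits a prepared family of GPE solutions. For every prepared family, $F/\eps$ converges to the given Maxwell field. The error in (i) is then of exact order $\eps^2|\ln\eps|$, and the source \eqref{fstar} accounts for it up to $o(\eps^2)$ in $H^{-4}$.}

\textit{(iii) In the sense of Eq.~\eqref{vorticity}, the vortices of a prepared family follow, to within $o(\eps)$, the solutions of}
\[
\dot b_i=v(b_i,t)+\eps W_i-\frac{q_i\eps}{2}\Big(\ln\frac{\sqrt{2n_i}}{\eps}+\frac{\gamma}{\pi}-\frac12\Big)\nabla^\perp\ln n(a_i,t),\qquad b_i(0)=a_i(0),
\]
\textit{where $W_i$ is the regular part \eqref{Wi} of the Maxwell field.}
\medskip

Part (i) covers the static densities of Ref.~\cite{GJ} as the case $v=0$, and extends to flowing and time-dependent space-times, including those with horizons. It needs no adjusted couplings and no torsion. The departure from Maxwell theory is the explicit current $f^\perp$ in Eq.~\eqref{exact}, whose effect is bounded in (i) and computed in (ii).

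In part (iii), $W_i$ is determined by a linear problem. It contains the fields of the other vortices, the incident sound, and the part of the vortex's own field returned by the geometry. For a uniform fluid at rest and without sound, the law gives the point vortex velocity of Refs.~\cite{CJ,LX}. For a static background its logarithmic term is the drift proved in Ref.~\cite{JS}, and the need to subtract a logarithmic self-field is known from the formal theory \cite{RP}. To our knowledge, the law has not previously been proved for a moving, time-dependent background, nor beyond logarithmic accuracy for density variations of order one.

The result has limits. It concerns a fixed number of sound crossing times, whereas Refs.~\cite{CJ,LX,dPJM,JS} follow vortices for much longer on their special backgrounds. The norms are weak, so it is the centre of vorticity that is located, rather than the zero of $\Psi$. No rate is claimed for the $o(\cdot)$ terms, and the edge of a trapped cloud, where $n$ vanishes, is excluded. As in Ref.~\cite{GJ}, the metric is prescribed by the background and is not subject to Einstein's field equations. A natural next step is to reach times of order $1/\eps$, over which the Lorentz force displaces the charges by distances of order one.

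\end{document}
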